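\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\lec}{\lesssim}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\re}{\operatorname{Re}}

\title[Lifespan and return of singularities]{Solvability, lifespan and return of singularities\\ for semilinear dispersive equations\\ of parabolic resonance type}
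\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Higher order KdV, parabolic resonance, backward parabolic equation, Gevrey class, Cauchy--Kovalevskaya theorem, energy method}
\subjclass[2020]{35Q53, 35G25, 35A01, 35A10, 35B65, 35R25}

\begin{document}

\begin{abstract}
We study dispersive equations of odd order $m\ge5$ on the torus with a polynomial nonlinearity $N$ in $u,\dots,\p_x^3u$. Tsugawa showed that they behave like forward or backward heat equations according to the sign of a functional $P_N(u)$. We attach to each function a number $\rho$, the Gevrey radius of its formal Taylor series in time. We prove that the Cauchy problem is solvable in the backward parabolic direction if and only if $\rho>0$, and that $\rho(u(t))-\int_0^tP_N(u)\,dt'$ is conserved. This determines the lifespan of solutions which do not blow up, and shows that well-posedness in Sobolev spaces persists after $P_N(u(t))$ has become negative. Already for $N=u\p_x^2u$ there is an open set of data whose solutions are smooth on a bounded open time interval and recover at its end the Sobolev regularity of the initial data. The solvability criterion extends to dispersive equations of any order on closed manifolds.
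\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the following Cauchy problem on $\T=\R/2\pi\Z$:
\begin{align}
&\p_tu=Lu+N(\p_x^3u,\p_x^2u,\p_xu,u),\qquad L:=-(\p_x^m+\gamma_1\p_x^{m-2}+\dots+\gamma_{(m-1)/2}\p_x),\label{e1}\\
&u(0,\cdot)=\vp.\label{e2}
\end{align}
Here $m\ge5$ is odd, the functions $u,\vp$ and the constants $\gamma_i$ are real, and $N(\om_3,\om_2,\om_1,\om_0)$ is a real polynomial vanishing to second order at the origin. We abbreviate the nonlinear term to $N(u)$. Tsugawa \cite{Tsu} discovered that the functional
\[
P_N(f):=\frac1{2\pi}\int_\T\frac{\p N}{\p\om_2}(\p_x^3f,\p_x^2f,\p_xf,f)\,dx
\]
acts as a diffusion coefficient. If $P_N(\vp)>0$, the problem is well-posed in $H^s(\T)$, $s\ge13$, for small positive times, and the solution becomes smooth at once. If $P_N(\vp)<0$ and $\vp\notin C^\infty(\T)$, there is no solution for positive times.

This leaves two basic questions. Which data do have a solution when $P_N(\vp)<0$? And, since $P_N$ is in general not conserved, what becomes of a solution when $P_N(u(t))$ reaches zero? One quantity answers both.

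\begin{defn}
For $f\in C^\infty(\T)$, let $f_n$ be the value of $\p_t^nu(0)$ computed formally from \eqref{e1} and $u(0)=f$. Thus $f_0=f$, $f_1=Lf+N(f)$, and so on. The \emph{radius} of $f$ is
\[
\rho(f):=\sup\Big\{\s\ge0\,:\,\sum_{n=0}^\infty\frac{(2\s)^{mn}}{(mn)!}\|f_n\|_{H^4}^2<\infty\Big\}\in[0,\infty].
\]
For $f\notin C^\infty(\T)$ we put $\rho(f):=0$.
\end{defn}
For smooth $f$, the condition $\rho(f)>0$ means that $\|f_n\|_{H^4}\le C^{n+1}(n!)^{m/2}$ for some $C$. When $N=0$, $\rho(f)$ is the supremum of the $\s$ with $\widehat f(k)=O(e^{-\s k^2})$. In general it depends on the nonlinear term. Throughout, $s_0:=3m+7$, and Sobolev exponents on $\T$ are integers.

\begin{defn}
A smooth solution of \eqref{e1} on an interval $I$ is a \emph{Gevrey solution} if, on each compact subinterval, $\|\p_t^nu(t)\|_{H^4}\le C^{n+1}(n!)^{m/2}$ for some $C$ and all $n$. A solution $u\in C(I;H^{s_0}(\T))$ is \emph{regular} if it is Gevrey on a neighborhood in $I$ of each zero of $P_N(u(t))$.
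\end{defn}
At interior times where $P_N(u(t))\ne0$ the Gevrey property is automatic (Lemma \ref{smoothing}). Our results for \eqref{e1} are the following four theorems.

\begin{thm}[solvability criterion]\label{thm1}
Let $\vp\in H^{13}(\T)$.\\
(sufficiency) If $\rho(\vp)>0$, then for some $T>0$ the problem \eqref{e1}--\eqref{e2} has a Gevrey solution on $[-T,T]$, and only one.\\
(necessity) Let $P_N(\vp)<0$ (resp.\ $P_N(\vp)>0$). If \eqref{e1}--\eqref{e2} has a solution in $C([0,T];H^{13}(\T))$ (resp.\ $C([-T,0];H^{13}(\T))$) for some $T>0$, then $\rho(\vp)>0$.
\end{thm}

\begin{thm}[conservation law and lifespan]\label{thm2}
Let $\vp\in H^{s_0}(\T)$ satisfy $P_N(\vp)>0$ or $\rho(\vp)>0$. Then \eqref{e1}--\eqref{e2} has a unique regular solution $u$ on a maximal half-open interval $[0,T^*)$. Put
\[
\s(t):=\int_0^tP_N(u(t'))\,dt'.
\]
(conservation law) The solution is Gevrey on $(0,T^*)$, and there
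\begin{equation}\label{law}
\rho(u(t))=\rho(\vp)+\s(t)>0.
\end{equation}
(lifespan) If $T^*<\infty$, then either $\sup_{t<T^*}\|u(t)\|_{H^{s_0}}=\infty$, or $\rho(\vp)+\s(t)\to0$ as $t\to T^*$.\\
(unconditional uniqueness) If $T<T^*$ and $P_N(u(t))$ changes sign finitely many times on $[0,T]$, then $u$ is the only solution of \eqref{e1}--\eqref{e2} in $C([0,T];H^{s_0}(\T))$.
\end{thm}

When $P_N(\vp)>0$, we put
\[
T_0=T_0(\vp):=\sup\{T<T^*:\ \s>0\text{ on }(0,T]\}.
\]
By \eqref{law}, $T_0=T^*$ if $\rho(\vp)=0$, and in particular for all non-smooth data. In the next theorem $P_N(u(t))$ may change sign any number of times.

\begin{thm}[well-posedness in the backward parabolic regime]\label{thm3}
Let $s\ge s_0+1$, $\vp\in H^s(\T)$ and $P_N(\vp)>0$, and let $u$ be the regular solution.\\
(continuous dependence) Let $T<T_0$ and $\vp^\nu\to\vp$ in $H^s(\T)$. Then the regular solutions $u^\nu$ with data $\vp^\nu$ exist on $[0,T]$ for large $\nu$, and $u^\nu\to u$ in $C([0,T];H^s(\T))$.\\
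(optimality) If $T<T^*$ and $\s(T)<0$, then $u$ is not the limit in $C([0,T];H^4(\T))$ of any sequence of regular solutions with non-smooth initial data.
\end{thm}

\begin{defn}
Let $\vp\in H^{s_0}(\T)$ and $P_N(\vp)>0$. We call $\vp$ \emph{returning} if $T_0<\infty$, $u$ is bounded in $H^{s_0}(\T)$ on $[0,T_0)$, and the weak limit $S\vp:=\lim_{t\uparrow T_0}u(t)$ satisfies $P_N(S\vp)<0$.
\end{defn}
We write $\dot P_N(f):=dP_N(f)[Lf+N(f)]$ for the derivative of $P_N$ along \eqref{e1}.

\begin{thm}[return of singularities]\label{thm4}
The following statements hold.\\
(regularity) If $\vp$ is returning, then $\rho(S\vp)=\rho(\vp)$, and for every $s\ge s_0$,
\[
S\vp\in H^s(\T)\iff\vp\in H^s(\T).
\]
If moreover $\vp\notin C^\infty(\T)$, then $u$ has no extension beyond either end of $[0,T_0]$ as a solution which is continuous in $H^{13}(\T)$.\\
(stability) For $s\ge s_0+1$, the returning data in $H^s(\T)$ form an open set. On this set $T_0$ is continuous, and $S$ is continuous with values in $H^{s-1}(\T)$.\\
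(existence) Let $\psi\in H^{s_0}(\T)$, $P_N(\psi)=0$ and $\dot P_N(\psi)<0$. Then every $\vp$ close enough to $\psi$ in $H^{s_0}(\T)$ with $P_N(\vp)>0$ is returning, $P_N(u(t))$ changes sign exactly once on $[0,T_0]$, and $T_0=(2+o(1))P_N(\vp)/|\dot P_N(\psi)|$ as $\vp\to\psi$.
\end{thm}

\begin{rem}
Thus a solution does not end when the equation becomes backward parabolic. Unless it blows up, it ends when the anti-diffusion has undone exactly the accumulated diffusion. For non-smooth returning data the maximal interval of existence is \emph{compact}: the solution is smooth inside, bounded in $H^{s_0}$, and as rough at the right end as at the left. When $P_N\equiv0$, as for the fifth order KdV equation and its non-integrable relatives listed in \cite{Tsu}, Theorem \ref{thm2} says that $\rho$ itself is conserved.
\end{rem}

\begin{rem}
We have not optimized $s_0$, and we do not treat data with $P_N(\vp)=\rho(\vp)=0$. If $P_N(u(t))$ changes sign infinitely often on a compact interval, we prove uniqueness only among regular solutions.
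\end{rem}

Two examples illustrate the theorems. For
\begin{equation}\label{ex1}
(\p_t+\p_x^5)u=u\p_x^2u,
\end{equation}
$P_N(f)$ is the mean of $f$ and $\dot P_N(f)=-\frac1{2\pi}\int(\p_xf)^2dx$. So the last part of Theorem \ref{thm4} applies to every nonzero $\psi$ of mean zero. The backward parabolic phase can be arbitrarily long (Remark \ref{long}). For
\[
(\p_t+\p_x^5)u=u\p_x^2u+u^2\p_x^3u,
\]
$P_N(f)$ is again the mean. Let $\vp$ be a trigonometric polynomial of degree $K\ge1$, and $c:=\widehat\vp(K)$. Then $\vp_n$ has degree $(2n+1)K$ and top coefficient $n!\,\al_n(-iK^3)^nc^{2n+1}$, where $\al_0=1$ and
\[
(n+1)\al_{n+1}=\sum_{n_1+n_2+n_3=n}(2n_3+1)^3\al_{n_1}\al_{n_2}\al_{n_3}\ge(n+1)^3\al_n.
\]
Hence $\al_n\ge(n!)^2$ and $\rho(\vp)=0$. So no nonconstant trigonometric polynomial of negative mean has a solution for positive times. On the other hand, for every $N$ the data with $\rho>0$ are dense in $\{P_N<0\}$, as one sees by flowing for a short time in the well-posed direction.

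We turn to earlier work. On the line, Kenig, Ponce and Vega \cite{KPV} proved local well-posedness in weighted spaces for odd order equations with general polynomial nonlinearities. On the torus, equations with special structure are treated in \cite{KP,KaTs,McC}. The competition between dispersion and anti-diffusion was studied by Ambrose and Wright \cite{AW} for third order equations, under the assumption that an averaged diffusion coefficient is nonnegative at all times. Roy \cite{Roy} extended the dichotomy of \cite{Tsu} to fully nonlinear third order equations. For Schr\"odinger type equations see \cite{KiTs,KO,TT}. The Sobolev existence theorems in these papers do not enter the regime where the averaged diffusion is negative.

Three other lines of work are close in spirit. For the backward heat equation, Zhang \cite{Zh} and Dong and Zhang \cite{DZ} characterized solvability by the convergence of the Taylor series in time. Our series is allowed to diverge. Our condition is nevertheless much stronger than the bound $C^{n+1}(n!)^m$ that analytic data give (see \cite{Ga,HHP}). For the Muskat problem, solutions which pass from the stable to the unstable regime were constructed in \cite{CCFGL,CGZ}. That instability is of order one, so that spaces of analytic functions can be used, while ours is of order two. Finally, the relation $\int_0^{T_0}P_N(u)\,dt=0$ resembles the entry--exit relation for delayed loss of stability in slow--fast systems \cite{Ne}. Here it is exact, and there is no small parameter.

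The idea of the proof is the following. The model $\p_tu=Lu+\s'(t)\p_x^2u$ conserves
\[
\sum_{l=0}^\infty\frac{(2\s(t))^l}{l!}\|\p_x^lu\|_{L^2}^2=\|e^{-\s(t)\p_x^2}u\|_{L^2}^2 .
\]
This norm does not control products, because $k^2$ is not subadditive. However, a wave of spatial frequency $k$ has time frequency $|\tau|\approx|k|^m$, and $|\tau|^{2/m}$ \emph{is} subadditive. We therefore replace every block of $m$ space derivatives by one time derivative, and work with
\begin{equation}\label{idea}
\sum_{n=0}^\infty\sum_{j=0}^{m-1}\frac{(2\s(t))^{mn+j}}{(mn+j)!}\|\p_t^nu\|_{H^{s+j}}^2,\qquad\s'=P_N(u).
\end{equation}
This defines an algebra norm. After adding correction terms of the kind used by Kwon \cite{Kw} and Tsugawa \cite{Tsu}, we show that it satisfies an energy inequality in both time directions, with no loss of derivatives or of radius, whatever the sign of $P_N(u)$. The use of time derivatives in place of space derivatives is familiar from \cite{Kato,PTV}, and Gevrey norms with a moving radius from \cite{FT,LO}. The new point is the exact cancellation in \eqref{idea}. It holds uniformly down to $\s=0$ and for a large class of weights, which can be adapted to the solution.

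The solvability criterion is not tied to one dimension. Let $M$ be a closed Riemannian manifold. Let $L$ be a skew-adjoint elliptic differential operator of order $m\ge2$ on complex functions on $M$, with principal symbol $i\ell$. Let $N(u)$ be a polynomial, with smooth coefficients, in the derivatives of $u$ and $\bar u$ of order at most $r$, where $1\le r<m$. For $\vp\in C^\infty(M)$ consider
\begin{equation}\label{eM}
\p_tu=Lu+N(u),\qquad u(0)=\vp,
\end{equation}
define $\vp_n$ as before, and consider the condition
\begin{equation}\label{GM}
\text{for every $q$ there is $C$ such that }\ \|\vp_n\|_{H^q(M)}\le C^{n+1}(n!)^{m/r}\ \text{ for all }n.
\end{equation}

\begin{thm}[solvability criterion on closed manifolds]\label{thm5}
In this setting the following statements hold.\\
(sufficiency) Under \eqref{GM}, the problem \eqref{eM} has a smooth solution on $[-T,T]$ for some $T>0$.\\
(necessity) Assume that $N$ contains no derivative of $\bar u$ of order $r$. Let $a_\vp(x,\xi)$ be the symbol of order $r$ of the linearization of $N$ at $\vp$, and let $\Phi^t$ be the Hamilton flow of $\ell$. Assume that for some $T_1>0$,
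\begin{equation}\label{aver}
\int_0^{T_1}\re a_\vp\circ\Phi^t\,dt>0\quad\text{on }\{|\ell|=1\}.
\end{equation}
If \eqref{eM} has a smooth solution on $[0,T]$ for some $T>0$, then \eqref{GM} holds.
\end{thm}
The first part is a Cauchy--Kovalevskaya theorem which requires neither analytic coefficients nor any structure of $N$. The theorem covers the whole class $(\p_t+\p_x^{2j+1})u=N(\p_x^{2j}u,\dots,u)$ of \cite{KPV} on $\T$, where \eqref{aver} reads $(-1)^j\int_\T\p N/\p\om_{2j}\,dx>0$. We do not claim Theorems \ref{thm2}--\ref{thm4} in this generality.

Section 2 introduces the weights and norms. Section 3 contains the main estimate, Proposition \ref{main}, and the construction of Gevrey solutions. The theorems are proved in Section 4.

\section{Notations, weighted norms and the regularized equation}
Until the proof of Theorem \ref{thm5} we work with \eqref{e1}, and we write $P=P_N$. Put
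\[
(f,g):=\frac1{2\pi}\int_\T fg\,dx,\qquad\|f\|_0^2:=(f,f),\qquad\|f\|_q^2:=\|\p_x^qf\|_0^2+\|f\|_0^2\quad(q\ge1).
\]
These norms increase with $q$, and $\|f\|_{q+1}^2\le\|f\|_q\|f\|_{q+2}$ for $q\ge1$. The letter $\Psi$ stands for a positive nondecreasing function which may change from line to line. Constants and the functions $\Psi$ may depend on the equation and on the Sobolev exponents.

If $u$ solves \eqref{e1}, then $u(-t,-x)$ solves \eqref{e1} with the polynomial $-N(-\om_3,\om_2,-\om_1,\om_0)$. This \emph{reflection} changes the sign of $P$ and preserves $\rho$ and all the norms below.

For $\e\in[0,1]$ put $L_\e:=L-\e\p_x^4$. The squared modulus of its symbol is $k^{2m}+O(k^{2m-2})$. Hence, uniformly in $\e$, for $q\ge1$,
\begin{equation}\label{ell}
\big|\|L_\e f\|_q^2-\|f\|_{q+m}^2\big|\lec\|f\|_{q+m-1}^2,\qquad\|f\|_{q+m}\lec\|L_\e f\|_q+\|f\|_0 .
\end{equation}

We use the following result of Tsugawa.
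\begin{prop}[{\cite[Theorem 1.2 and Corollary 1.4]{Tsu}}]\label{tsu}
Let $s\ge13$, $\vp\in H^s(\T)$ and $P(\vp)>0$. There are $T>0$, depending only on a positive lower bound for $P(\vp)$ and an upper bound for $\|\vp\|_{12}$, and a solution $u\in C([0,T];H^s)\cap C^\infty((0,T]\times\T)$ of \eqref{e1}--\eqref{e2} with $P(u(t))\ge P(\vp)/2$. For $T'\le T$, it is the only solution in $L^\infty([0,T'];H^{12})$. If $\vp^\nu\to\vp$ in $H^s$, the corresponding solutions converge to $u$ in $C([0,T];H^s)$.
\end{prop}

\begin{defn}
Let $R\ge1$. A sequence $W=(W_l)_{l\ge0}$ of nonnegative numbers is an \emph{$R$-admissible weight} if, for all $l,a,b\ge0$,
\[
W_0=1,\qquad(l+1)W_{l+1}\le RW_l,\qquad W_{a+b}\le\binom{a+b}{a}^{-3/5}W_aW_b .
\]
\end{defn}
The truncation $W^{[K]}$, obtained by setting $W_l=0$ for $l>K$, is again $R$-admissible. For $\s\ge0$ put $G^\s_l:=(2\s)^l/l!$, so that $G^0=(1,0,0,\dots)$. With $*$ denoting the convolution of sequences, $G^\s*G^\eta=G^{\s+\eta}$ and
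\begin{equation}\label{dW}
\p_\s(W*G^\s)_l=2(W*G^\s)_{l-1}\qquad(l\ge1).
\end{equation}

\begin{lem}\label{weights}
(i) If $W$ is $R$-admissible, then $W*G^\s$ is $(R+2\s)$-admissible.\\
(ii) Let $\eta>0$. There are $(1+2\eta)$-admissible weights $W^{(\de)}$, $\de>0$, and numbers $\la_\de>0$ such that $\la_\de G^\eta\le W^{(\de)}\le G^\eta$, and $W^{(\de)}\to G^0$ termwise as $\de\to0$.
\end{lem}
\begin{proof}
(i) In terms of $c_k:=k!W_k$, admissibility means $c_0=1$, $c_{k+1}\le Rc_k$ and $c_{a+b}\le\binom{a+b}a^{2/5}c_ac_b$. Put $x:=2\s$ and $V_l:=l!(W*G^\s)_l=\sum_k\binom lkc_kx^{l-k}$. Pascal's rule gives $V_{l+1}=\sum_k\binom lk(xc_k+c_{k+1})x^{l-k}\le(x+R)V_l$. Vandermonde's identity gives
\[
V_{a+b}=\sum_{i\le a,\ k\le b}\binom ai\binom bkc_{i+k}x^{a+b-i-k}\le\binom{a+b}a^{2/5}V_aV_b,
\]
because $\binom{i+k}i\le\binom{a+b}a$.

(ii) Put $W^{(\de)}_l:=\prod_{i=1}^l\min\{2\eta/i,\ \de i^{-3/5}\}$. Then $(l!)^{3/5}W^{(\de)}_l$ is the product of the first $l$ terms of a nonincreasing sequence. So it is submultiplicative, which is the third condition of admissibility. The minimum equals $2\eta/i$ for all large $i$, which gives $\la_\de$. The rest is clear.
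\end{proof}

A \emph{jet} is a sequence $v=(v_n)_{n\ge0}$ in $C^\infty(\T)$. We let $\p_x$ act termwise and put
\[
(\p_tv)_n:=v_{n+1},\qquad(vw)_n:=\sum_{k=0}^n\binom nkv_kw_{n-k},\qquad\mathcal C(v,w)_n:=(vw)_n-v_0w_n .
\]
A smooth function $v(t,x)$ is identified at each time with the jet $(\p_t^nv(t))_n$. A function $f\in C^\infty(\T)$ is identified with its formal jet $(f_n)_n$, which is the unique jet with $f_0=f$ and $\p_tf=Lf+N(f)$. For smooth solutions of \eqref{e1} the two conventions agree. For an admissible weight $W$ put
\[
[v]_{j,q}^2:=\sum_{n=0}^\infty W_{mn+j}\|v_n\|_q^2\quad(j\ge0),\qquad\|v\|_{W,q}^2:=\sum_{j=0}^{m-1}[v]_{j,q+j}^2,
\]
and write $\|v\|_{\s,q}$ when $W=G^\s$. In all estimates, the constants depend on the weight only through $R$. Note that $[v]_{j+1,q}\lec[v]_{j,q}$.

\begin{lem}\label{product}
For $q\ge1$ and $j\ge0$,
\begin{gather}
[vw]_{j,q}\lec[v]_{0,q}[w]_{j,q},\qquad\|vw\|_{W,q}\lec\|v\|_{W,q}\|w\|_{W,q},\label{prod}\\
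[\mathcal C(v,w)]_{j,q}\lec[\p_tv]_{0,q}[w]_{j+3,q}.\label{comm}
\end{gather}
\end{lem}
\begin{proof}
Since $\binom{mn+j}{mk}\ge\binom nk^m\ge\binom nk^5$, we have $W_{mn+j}\le\binom nk^{-3}W_{mk}W_{m(n-k)+j}$. Also $\sum_k\binom nk^{-1}\le3$. So the Cauchy--Schwarz inequality gives, for nonnegative sequences $\al,\beta$,
\begin{equation}\label{conv}
\sum_nW_{mn+j}\Big(\sum_k\binom nk\al_k\beta_{n-k}\Big)^2\le3\sum_kW_{mk}\al_k^2\ \sum_kW_{mk+j}\beta_k^2 .
\end{equation}
Together with $\|fg\|_{q+i}\lec\|f\|_q\|g\|_{q+i}+\|f\|_{q+i}\|g\|_q$ for $i=0$ and $i=j$, this proves \eqref{prod}. Next, $\mathcal C(v,w)_0=0$ and
\[
\|\mathcal C(v,w)_{n+1}\|_q\lec(n+1)\sum_{k=0}^n\binom nk\|v_{k+1}\|_q\|w_{n-k}\|_q .
\]
As $m-3\ge2$, admissibility gives $(n+1)^2W_{m(n+1)+j}\lec W_{mn+j+3}$. Now \eqref{conv} proves \eqref{comm}.
\end{proof}
In particular, a polynomial in $v,\dots,\p_x^kv$ has $\|\cdot\|_{W,q}$ norm at most $\Psi(\|v\|_{W,q+k})$. If it has no constant term, the bound has an extra factor $\|v\|_{W,q+k}$.

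\begin{lem}\label{indep}
Let $0\le\s<\s'$ and $q\ge4$. With $\Psi$ depending on $\s,\s',q$, every $f\in C^\infty(\T)$ satisfies
\[
\|f\|_{\s,q}\le\Psi\Big(\sum_nG^{\s'}_{mn}\|f_n\|_4^2\Big).
\]
Hence $\rho(f)=\sup\{\s:\|f\|_{\s,q}<\infty\}$, and a smooth solution is Gevrey on a compact interval $J$ if and only if $\sup_J\|u(t)\|_{\s,q}<\infty$ for some $\s>0$.
\end{lem}
\begin{proof}
Put $\Sigma(\s,q):=\sum_nG^\s_{mn}\|f_n\|_q^2$. By \eqref{ell},
\[
\|f_n\|_{q+2}\lec\|f_{n+1}\|_{q-3}+\|N(f)_n\|_{q-3}+\|f_n\|_0 .
\]
Since $G^{\s'}_{mn+m}\ge G^{\s'-\s}_mG^\s_{mn}$, this and \eqref{prod} give $\Sigma(\s,q+2)\le\Psi(\Sigma(\s',q))$. Iterate with intermediate radii, and use $\|f\|_{\s,q}^2\lec\Sigma(\s,q+m)$.
\end{proof}

The next lemma is the classical Borel--Ritt theorem for Gevrey series (see \cite{Ba}). We recall the proof because we use it for several norms at once.
\begin{lem}\label{borel}
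Let $\al>1$, and let $(f_n)$ be a sequence in a Banach space with $\|f_n\|\le AK^n(n!)^\al$. There is a smooth function $g$ on $[0,\infty)$ with $g^{(n)}(0)=f_n$ and $\|g^{(n)}(t)\|\le AK_1^{n+1}(n!)^\al$, where $K_1=K_1(K,\al)$. It is given by a formula involving only $(f_n)$, $K$ and $\al$.
\end{lem}
\begin{proof}
Put $a:=\al-1$ and $\phi_n:=f_n/(n!\,\Gamma(1+an))$. Choose $b=b(K,\al)>0$ with $\sum\|\phi_n\|b^n\lec A$. Let $\phi(\zeta):=\sum\phi_n\zeta^n$ for $0\le\zeta\le b$, and $\phi(\zeta):=0$ for $\zeta>b$. Then $\|\phi(\zeta)-\sum_{k<n}\phi_k\zeta^k\|\lec A(\zeta/b)^n$ for all $\zeta\ge0$. The function
\[
g(t):=t^{-1/a}\int_0^\infty e^{-yt^{-1/a}}\phi(y^a)\,dy
\]
is holomorphic for $|\arg t|<\min\{a,1\}\pi/3$, where $\re t^{-1/a}\ge|t|^{-1/a}/2$. In this sector,
\[
\Big\|g(t)-\sum_{k<n}f_k\frac{t^k}{k!}\Big\|\lec A(2^a/b)^n\,\Gamma(1+an)|t|^n .
\]
Apply Cauchy's inequality on the circle with center $t>0$ and radius a small fixed multiple of $t$. The remainder of order $n$ gives the bound for $g^{(n)}(t)$. The remainder of order $n+1$ gives $g^{(n)}(t)\to f_n$ as $t\to0$.
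\end{proof}

We construct solutions by means of the regularized equation
\begin{equation}\label{reg}
\p_tu=L_\e u+N(u)+Z .
\end{equation}
\begin{prop}\label{regprop}
Let $\e\in(0,1]$, $\vp\in C^\infty(\T)$ and $Z\in C^\infty([0,\infty)\times\T)$. Then \eqref{reg}, \eqref{e2} has a smooth solution on an interval $[0,T_\e)$, where $T_\e=\infty$ or $\sup_{t<T_\e}\|u(t)\|_4=\infty$.
\end{prop}
\begin{proof}
For $q\ge4$ we have $\|e^{tL_\e}f\|_q\lec(1+(\e t)^{-3/4})\|f\|_{q-3}$ and $\|N(f)\|_{q-3}\le\Psi(\|f\|_4)\|f\|_q$. So the Duhamel map is a contraction in $C([0,T];H^4)$ for small $T$, and $H^q$ regularity persists as long as the $H^4$ norm is bounded, as in \cite[Proposition 2.8]{Tsu}. Smoothness in $t$ follows from the equation.
\end{proof}

\section{Energy estimate with exact radius and existence of solution}
We begin with linear equations. Let $\A=\sum_{i=0}^3a_i(t,x)\p_x^i$ have smooth real coefficients, and put $p(t):=(a_2(t),1)$ and $\mu:=(m-3)/2\ge1$. For $m\le q\le2m-1$ define
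\begin{align*}
h_q&:=2(a_2-p)+(2q-3)\p_xa_3,\\
b_q&:=C_0\big(1+\|a_2\|_1^2+\|a_3\|_1^2\big)+(-1)^{\mu+1}m^{-1}\p_x^{-1}h_q,\\
Q_q(v)&:=\|v\|_q^2+(b_q\p_x^{q-\mu}v,\p_x^{q-\mu}v).
\end{align*}
Here $\p_x^{-1}h_q$ is the primitive of mean zero, and $C_0=C_0(m)$ is so large that $b_q\ge0$. Thus
\begin{equation}\label{Qcomp}
0\le Q_q(v)-\|v\|_q^2\lec\big(1+\|a_2\|_1^2+\|a_3\|_1^2\big)\|v\|_{q-1}^2 .
\end{equation}
The following lemma is a linear version of the energy inequality of \cite{Tsu}.

\begin{lem}\label{linear}
Let $v\in C^1(J;H^q)\cap C(J;H^{q+m})$ satisfy $\p_tv=L_\e v+\A v+g$. Put $M_0:=\sum_i(\|a_i\|_{2m}+\|\p_ta_i\|_{2m})$. Then
\[
\frac d{dt}Q_q(v)+2p\|v\|_{q+1}^2+\e\|v\|_{q+2}^2\le\Psi(M_0)\big(\|v\|_q^2+\|g\|_q^2\big).
\]
When $\e=0$, the same bound holds for the absolute value of the left-hand side.
\end{lem}
\begin{proof}
Integration by parts gives $2(cz,\p_xz)=-((\p_xc)z,z)$ and, for $j\ge1$,
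\begin{equation}\label{ibp}
\begin{split}
2(cz,\p_x^{2j}z)&=2(-1)^j(c\,\p_x^jz,\p_x^jz)+O(\|c\|_{C^{2j}}\|z\|_{j-1}^2),\\
2(cz,\p_x^{2j+1}z)&=(-1)^{j+1}(2j+1)((\p_xc)\p_x^jz,\p_x^jz)+O(\|c\|_{C^{2j+1}}\|z\|_{j-1}^2).
\end{split}
\end{equation}
Let $\equiv$ denote equality up to terms bounded by $\Psi(M_0)(\|v\|_q^2+\|g\|_q^2)$. Put $w:=\p_x^qv$. Up to a term whose $L^2$ norm is at most $\Psi(M_0)\|v\|_q$, the function $\p_x^q\A v$ equals $a_3\p_x^3w+(a_2+q\p_xa_3)\p_x^2w+c\,\p_xw$, with $\|c\|_{C^1}\lec M_0$. Hence \eqref{ibp} gives
\[
\frac d{dt}\|v\|_q^2\equiv-2\e\|v\|_{q+2}^2-2p\|v\|_{q+1}^2-(h_q\p_xw,\p_xw).
\]
Now put $z:=\p_x^{q-\mu}v$ and differentiate $(b_qz,z)$. By \eqref{ibp}, the contributions of $\A$ and of $L+\p_x^m$ are $\equiv0$, since these operators have order at most $2\mu+1$. So are those of $g$ and $\p_tb_q$. The contribution of $-\p_x^m$ is
\[
-2(b_qz,\p_x^mz)\equiv(-1)^{\mu+1}m((\p_xb_q)\p_xw,\p_xw)=(h_q\p_xw,\p_xw).
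\]
That of $-\e\p_x^4$ is at most $\e\Psi(M_0)\|v\|_{q+1}^2\le\e\|v\|_{q+2}^2+\Psi(M_0)\|v\|_q^2$. Adding these terms proves the lemma.
\end{proof}

\begin{prop}[energy inequality with exact radius]\label{main}
Let $v,F$ be smooth and $\p_tv=L_\e v+\A v+F$. Let $\s(t)\ge0$ satisfy $\s'=p$. Let $W^0$ be an admissible weight and $k\ge1$, and suppose that
\begin{equation}\label{Wt}
W=W(t):=(W^0*G^{\s(t)})^{[mk]}
\end{equation}
is $R$-admissible. Put $M_1:=\sum_i(\|a_i\|_{W,2m}+\|\p_ta_i\|_{W,2m})$ and
\[
\E:=\sum_{n\ge0}\sum_{j=0}^{m-1}W_{mn+j}Q_{m+j}(v_n),\qquad B_k:=W_{mk}\big(2p\|v_k\|_{m+1}^2+\e\|v_k\|_{m+2}^2\big).
\]
Then
\[
\frac{d\E}{dt}+B_k\le\Psi(R+M_1)\big(\|v\|_{W,m}^2+\|F\|_{W,m}^2\big),
\]
with $\Psi$ independent of $W^0$, $k$ and $\e$. When $\e=0$, the same bound holds for the absolute value of the left-hand side.
\end{prop}
\begin{proof}
In this proof the implicit constants are of the form $\Psi(R+M_1)$. Put $X:=\|v\|_{W,m}+\|F\|_{W,m}$ and $h:=\A v+F$, so that
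\begin{equation}\label{rel}
v_{n+1}=L_\e v_n+h_n .
\end{equation}
For $i=0,1,2$, we obtain from \eqref{prod}, and from \eqref{ell} and \eqref{rel}, that
\[
[h]_{i+3,m+i}\lec[v]_{i+3,m+i+3}+X,\qquad[v]_{m+i,2m+i}\lec[v]_{i,m+i}+[h]_{i+3,m+i}+X .
\]
By definition $[v]_{j,m+j}\le X$ for $j\le m-1$. Since $i+3<m+i$, taking $i=0,1,2$ in turn gives
\begin{equation}\label{ext}
[v]_{j,m+j}\lec X\quad(0\le j\le m+2),\qquad[h]_{m-1,m+1}\lec[h]_{4,m+1}\lec X .
\end{equation}

Differentiating the equation $n$ times, we have
\[
\p_tv_n=L_\e v_n+\A v_n+g_n,\qquad g:=F+\sum_{i=0}^3\mathcal C(a_i,\p_x^iv).
\]
By \eqref{comm} and \eqref{ext}, $[g]_{j,m+j}\lec X+[v]_{j+3,m+j+3}\lec X$ for $j\le m-1$.

For $l=mn+j$ with $0\le j\le m-1$, write $Q^{(l)}:=Q_{m+j}(v_n)$ and $D^{(l)}:=\|v_n\|_{m+j+1}^2$. By \eqref{dW}, $\frac d{dt}W_l=2pW_{l-1}$ for $1\le l\le mk$. We apply Lemma \ref{linear} to each $Q^{(l)}$ and drop the terms with $\e$ for $l<mk$. This yields
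\begin{equation}\label{tele}
\frac{d\E}{dt}+B_k-2p\sum_{l<mk}W_l\big(Q^{(l+1)}-D^{(l)}\big)\lec X^2,
\end{equation}
and the same for the absolute value if $\e=0$.

It remains to bound the sum. If $j\le m-2$, then $|Q^{(l+1)}-D^{(l)}|\lec\|v_n\|_{m+j}^2$ by \eqref{Qcomp}. If $j=m-1$, then $Q^{(l+1)}=Q_m(L_\e v_n+h_n)$ and $D^{(l)}=\|v_n\|_{2m}^2$. In the expansion of $\|L_\e v_n+h_n\|_m^2$, the cross term is $O(\|L_\e v_n\|_{m-1}\|h_n\|_{m+1})$. So \eqref{ell} and \eqref{Qcomp} give
\[
|Q^{(l+1)}-D^{(l)}|\lec\|v_n\|_{2m-1}^2+\|h_n\|_{m+1}^2 .
\]
By \eqref{ext}, the sum in \eqref{tele} is $O(X^2)$.
\end{proof}

We now pass to the nonlinear equation. Let $s\ge s_0$ and $d:=s-m\ge7$. By the Leibniz rule,
\begin{equation}\label{quasi}
\p_x^dN(u)=\sum_{i=0}^3a_i\p_x^{d+i}u+R_d .
\end{equation}
The $a_i$ are polynomials in $u,\dots,\p_x^6u$, and $R_d$ is a polynomial in $u,\dots,\p_x^{d-1}u$ without constant term. Moreover $a_3=\p_{\om_3}N$ and $a_2=\p_{\om_2}N+d\,\p_xa_3$, so that $p=P(u)$. With these coefficients in $Q_q$, define the energy
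\[
E_{W,s}(u):=\sum_{n\ge0}\sum_{j=0}^{m-1}W_{mn+j}\big(Q_{m+j}(\p_x^du_n)+\|u_n\|_0^2\big).
\]
All its terms are nonnegative, and by \eqref{Qcomp},
\begin{equation}\label{Ecomp}
\|u\|_{W,s}^2\le E_{W,s}(u)\le\Psi(\|u\|_5)\|u\|_{W,s}^2 .
\end{equation}

\begin{cor}[nonlinear energy inequality]\label{nonlin}
Let $\e\in[0,1]$ and let $u$ be a smooth solution of \eqref{reg}. Let $\s\ge0$ and $\s'=P(u)$, and let $W$ and $B_k$ be as in Proposition \ref{main} with $v=\p_x^du$. Then
\[
\frac d{dt}E_{W,s}(u)+B_k\le\Psi\big(R+\|u\|_{W,s-1}+\|Z\|_{W,s}\big)\big(E_{W,s}(u)+\|Z\|_{W,s}^2\big).
\]
When $\e=0$, the same bound holds for the absolute value of the left-hand side.
\end{cor}
\begin{proof}
By \eqref{quasi}, Proposition \ref{main} applies with $F=R_d+\p_x^dZ$. By \eqref{reg}, $\p_ta_i$ is a polynomial in the space derivatives of $u$ up to order $m+6$ and of $Z$ up to order $6$. Since $3m+6\le s-1$, Lemma \ref{product} gives
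\[
M_1\le\Psi(R+\|u\|_{W,s-1}+\|Z\|_{W,s}),\qquad\|R_d\|_{W,m}\le\Psi(R+\|u\|_{W,s-1})\|u\|_{W,s-1}.
\]
By \eqref{dW}, the derivative of $\sum W_{mn+j}\|u_n\|_0^2$ is $O\big((1+|p|)(\|u\|_{W,1}^2+\|\p_tu\|_{W,1}^2)\big)$. This is estimated by \eqref{reg} and Lemma \ref{product}.
\end{proof}

\begin{prop}[existence and uniqueness of Gevrey solutions]\label{exist}
If $\rho(\vp)>0$, then \eqref{e1}--\eqref{e2} has a Gevrey solution on some interval $[-T,T]$. Two Gevrey solutions on an interval which agree at one time are equal.
\end{prop}
\begin{proof}
Let $s=s_0$. By Lemma \ref{indep} there is $K$ such that $\|\vp_n\|_q\le A_qK^n(n!)^{m/2}$ for all $q$ and $n$. So Lemma \ref{borel} gives $g\in C^\infty([0,\infty)\times\T)$ and $\s_0>0$ with $\p_t^ng(0)=\vp_n$ and $\sup_t\|g(t)\|_{2\s_0,s+4}<\infty$. Let $u$ be the solution given by Proposition \ref{regprop} with $Z=\e\p_x^4g$, that is,
\[
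\p_tu=Lu+N(u)-\e\p_x^4(u-g).
\]
By induction, $\p_t^nu(0)=\vp_n$ for all $n$. This is the purpose of $g$.

Put $\s(t):=\s_0+\int_0^tP(u)\,dt'$. Let $E^{k}(t)$ be the energy with the weight $(G^{\s(t)})^{[mk]}$, and let $E:=\sup_kE^{k}$. Then $A:=E(0)$ is finite and independent of $\e$. By interpolation,
\begin{equation}\label{Bk}
-B_k\le\e^{-1}P(u)^2\,G^\s_{mk}\|\p_x^du_k\|_m^2\le\e^{-1}P(u)^2E^{k}.
\end{equation}
Let $t_\e$ be the supremum of the $t<T_\e$ such that $E\le A+1$ and $|\s-\s_0|\le\s_0/2$ on $[0,t]$. On $[0,t_\e)$ the middle term of \eqref{Bk} is bounded and tends to $0$ pointwise as $k\to\infty$. So we may integrate Corollary \ref{nonlin} and let $k\to\infty$. This gives $E(t)\le A+Ct$ and $|\s(t)-\s_0|\le Ct$ on $[0,t_\e)$, with $C$ independent of $\e$.

Put $T:=\min\{1,\s_0\}/(4C)$, and suppose that $t_\e\le T$. Then $t_\e<T_\e$, $E(t_\e)\le A+1/4$ and $|\s(t_\e)-\s_0|\le\s_0/4$. Near $t_\e$, Corollary \ref{nonlin} and \eqref{Bk} give $\frac d{dt}E^{k}\le\e^{-1}\Psi(E^{k})$ uniformly in $k$. So the bounds defining $t_\e$ persist beyond $t_\e$, a contradiction.

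Hence $\|u(t)\|_{\s_0/2,s}^2\le A+1$ on $[0,T]$ for all $\e$. By the Arzel\`a--Ascoli theorem, along a sequence $\e\to0$ the solutions converge in $C^n([0,T];H^4)$ for every $n$. The limit solves \eqref{e1}--\eqref{e2} and satisfies the Gevrey bounds. It is smooth in $x$ by repeated use of $Lu=\p_tu-N(u)$. Reflection gives a solution for negative times, and the two have the same jet at $t=0$.

Now let $u,\tilde u$ be Gevrey solutions with $u(t_0)=\tilde u(t_0)$. Then $v:=u-\tilde u$ has zero jet at $t_0$. It solves $\p_tv=Lv+\A v$, where the $a_i$ are polynomials in the derivatives of $u$ and $\tilde u$ up to order $3$. Apply Proposition \ref{main} near $t_0$ with $W^0=G^0$ and with $\s(t_0)>0$ small. Then $M_1$ and $\E$ are bounded uniformly in $k$, and $B_k\to0$ boundedly. Gronwall's inequality gives $v=0$ near $t_0$. So the set of times where $u=\tilde u$ is open and closed.
\end{proof}

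\section{Proofs of the main theorems}
From now on $\e=0$ and $Z=0$.

\begin{lem}[Gevrey smoothing]\label{smoothing}
Let $u\in C(I;H^{13})$ solve \eqref{e1} and let $t_0\in I$. Assume that $P(u(t_0))>0$ and $t_0\ne\inf I$, or that $P(u(t_0))<0$ and $t_0\ne\sup I$. Then $u$ is Gevrey on a neighborhood of $t_0$ in $I$.
\end{lem}
\begin{proof}
By reflection we may assume $P(u(t_0))>0$. We apply Proposition \ref{tsu} at a slightly earlier time. It shows that $u$ is smooth, with $P(u)>0$, on a compact neighborhood $J$ of $t_0$ in $I$. For $t_1\in J$, apply Corollary \ref{nonlin} for $t\ge t_1$ with $s=s_0$, $W^0=G^0$ and $\s(t)=\int_{t_1}^tP(u)\,dt'$. Then $B_k\ge0$. At time $t_1$ the weight is $G^0$, so the energy is bounded uniformly in $k$ and $t_1$. Hence $\|u(t)\|_{\s(t),s_0}$ is bounded on $J\cap[t_1,t_1+\tau]$, with $\tau>0$ independent of $t_1$. Take $t_1\in J\cap(t_0-\tau,t_0)$.
\end{proof}

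\begin{proof}[Proof of Theorem \ref{thm1}]
Sufficiency is Proposition \ref{exist}. Necessity is Lemma \ref{smoothing} with $t_0=0$.
\end{proof}

When $P(u)<0$, the term $B_k$ has the bad sign. We remove it by means of a weight which is close to $G^{\s_*}$, with $\s_*$ small, for moderate indices, but has the full radius for large ones.

\begin{prop}[propagation of the radius]\label{propag}
Let $u$ be a Gevrey solution on a compact interval $J$, let $s\ge s_0$, and let $\s\ge0$ be a primitive of $P(u)$ on $J$. Assume that $E_s(t):=E_{G^{\s(t)},s}(u(t))$ is finite at one point of $J$. Then it is bounded on $J$, and for $t_1<t_2$ in $J$,
\begin{equation}\label{key}
|E_s(t_2)-E_s(t_1)|\le\int_{t_1}^{t_2}\Psi\big(\s(t)+\|u(t)\|_{\s(t),s-1}\big)E_s(t)\,dt,
\end{equation}
where $\Psi$ depends only on $s$ and the equation. Moreover, every Gevrey solution satisfies
\begin{equation}\label{law2}
\rho(u(t_2))=\rho(u(t_1))+\int_{t_1}^{t_2}P(u)\,dt .
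\end{equation}
\end{prop}
\begin{proof}
Choose $\s_*>0$ with $A:=\sup_J\|u(t)\|_{3\s_*,s+1}<\infty$. For the boundedness it suffices to find $\tau>0$, independent of $t_0\in J$, such that $E_s(t_0)<\infty$ implies that $E_s$ is bounded on $J_0:=J\cap[t_0-\tau,t_0+\tau]$. We require $\tau\sup_J|P(u)|\le\s_*$. If $\s(t_0)\le\s_*$, then $\s\le2\s_*$ on $J_0$ and there is nothing to prove.

Otherwise put $\eta:=\s(t_0)-\s_*$ and $\tilde\s:=\s-\eta$, so that $0\le\tilde\s\le2\s_*$ on $J_0$. Take $W^{(\de)}$ from Lemma \ref{weights}(ii). Since $W^{(\de)}*G^{\s_*}\le G^{\s(t_0)}$, dominated convergence allows us to fix $\de$ with
\[
\|u(t_0)\|_{W^{(\de)}*G^{\s_*},s}\le A+1 .
\]
Apply Corollary \ref{nonlin} with $W^0=(W^{(\de)})^{[K]}$ and the primitive $\tilde\s$. By Lemma \ref{weights} we can take $R=1+2\max_J\s$. For fixed $K$ we have $W^0\le C_KG^{\s_*}$, and so $W^0*G^{\tilde\s}\le C_KG^{3\s_*}$. Therefore $\int_{J_0}|B_k|\,dt\to0$ as $k\to\infty$. The energy $E$ with the weight \eqref{Wt} satisfies
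\[
E(t_0)\le A_1,\qquad|dE/dt|\le\Psi(E)+|B_k|,
\]
where $A_1$ and $\Psi$ are independent of $t_0,\de,K,k$. If $\tau\Psi(A_1+1)<1/2$, then $E\le A_1+1$ on $J_0$ for large $k$. Let $k\to\infty$ and then $K\to\infty$. Since $W^{(\de)}*G^{\tilde\s}\ge\la_\de G^\s$, we obtain $E_s\le(A_1+1)/\la_\de$ on $J_0$.

Next apply Corollary \ref{nonlin} with $W^0=G^0$ and the primitive $\s$. Distinguishing the cases $\s(t)\le\s_*$ and $\s(t)>\s_*$, we have
\[
|B_k|\lec G^\s_{mk}\|u_k\|_{s+1}^2\le\Big(G^{\s_*}_{mk}+\frac{mk+1}{2\s_*}G^\s_{mk+1}\Big)\|u_k\|_{s+1}^2 .
\]
As $E_s$ is bounded, $\sum_kk^{-1}\int_J|B_k|\,dt<\infty$. So $\int_J|B_k|\,dt\to0$ along a subsequence. Integrating and passing to the limit along it, we get \eqref{key}.

Finally, let $t_1,t_2\in J$ satisfy $|t_2-t_1|\sup_J|P(u)|\le\s_*$, and let $\s_*<\s_1<\rho(u(t_1))$. The first assertion, applied between $t_1$ and $t_2$ to the primitive with value $\s_1$ at $t_1$, gives $\rho(u(t_2))\ge\s_1+\int_{t_1}^{t_2}P(u)\,dt$. Let $\s_1\to\rho(u(t_1))$ and exchange $t_1$ and $t_2$. This proves \eqref{law2} for nearby times, hence for all.
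\end{proof}

By \eqref{key} and a continuity argument, there is a nonincreasing function $\tau(A)\in(0,1]$, depending only on the equation, such that in the setting of Proposition \ref{propag},
\begin{equation}\label{step}
(E_{s_0}+\s)(t_1)\le A,\quad|t-t_1|\le\tau(A)\quad\Longrightarrow\quad(E_{s_0}+\s)(t)\le A+1 .
\end{equation}
For $s>s_0$ the inequality \eqref{key} is linear in $E_s$ once $E_{s-1}$ is bounded. So under the same hypotheses, Gronwall's inequality and induction on $s$ give
\begin{equation}\label{steps}
E_s(t)\le\Psi(A+E_s(t_1)).
\end{equation}

The next lemma shows that the radius cannot collapse suddenly. It uses that \eqref{step} holds in both time directions and down to $\s=0$.

\begin{lem}[continuation]\label{cont}
Let $u$ be a Gevrey solution on a bounded interval $[a,T)$. Assume that $\sup_t\|u(t)\|_{s_0}<\infty$ and $\liminf_{t\to T}\rho(u(t))>0$. Then $u$ extends beyond $T$ as a Gevrey solution.
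\end{lem}
\begin{proof}
Put $e(y,t):=E_{G^y,s_0}(u(t))+y$ and $A:=\sup_te(0,t)<\infty$. Choose $\eta_0>0$, and then $t_0<T$, such that
\[
\rho(u(t_0))>2\eta_0,\qquad\int_{t_0}^T|P(u)|\,dt\le\eta_0,\qquad T-t_0\le\tau(A+2).
\]
The function $e(\cdot,t_0)$ is continuous on $[0,2\eta_0]$. So there is $\eta\in(0,\eta_0]$ with $e(y+\eta,t_0)\le e(y,t_0)+1$ for all $y\in[0,\eta_0]$.

Let $t_0<T'<T$, and let $\s$ be the primitive of $P(u)$ whose minimum over $[t_0,T']$ is $0$. Then $\s\le\eta_0$. Applying \eqref{step} from a minimum point, we get $e(\s(t_0),t_0)\le A+1$. Hence $e(\s(t_0)+\eta,t_0)\le A+2$. Applying \eqref{step} from $t_0$ to the primitive $\s+\eta$, we get $\|u(t)\|_{\eta,s_0}^2\le A+3$ on $[t_0,T']$.

Since $\eta$ does not depend on $T'$, this bound holds on $[t_0,T)$. By Lemma \ref{indep}, $u$ extends to a Gevrey solution on $[a,T]$. Proposition \ref{exist} continues it further.
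\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Proposition \ref{tsu} or Proposition \ref{exist} gives a regular solution for small $t\ge0$. By Lemma \ref{smoothing}, a regular solution on $[0,T)$ is Gevrey on $(0,T)$, and on $[0,T)$ if $P(\vp)\le0$. So two regular solutions agree near $t=0$, by Proposition \ref{tsu} if $P(\vp)>0$ and by Proposition \ref{exist} otherwise. By Proposition \ref{exist} they agree as long as both exist. This defines $u$ and $T^*$.

By \eqref{law2}, there is $\gamma\in[0,\infty]$ with $\rho(u(t))=\gamma+\s(t)$ on $(0,T^*)$. If $u$ is Gevrey up to $t=0$, then $\gamma=\rho(\vp)$. This is the case if $\rho(\vp)>0$, by uniqueness. It is also the case if $\gamma>0$, by Lemma \ref{cont} and reflection. In the remaining case $\gamma=\rho(\vp)=0$. This proves \eqref{law}. The statement on the lifespan follows from \eqref{law} and Lemma \ref{cont}.

Let $\tilde u\in C([0,T];H^{s_0})$ be another solution, and put $w:=\tilde u-u$. If $P(\vp)>0$, then $w=0$ for small $t$ by Proposition \ref{tsu}. Otherwise $u$ is smooth up to $t=0$. So it suffices to prove that $w=0$ on any interval $[t_1,t_2]$ on which $u$ is smooth, $P(u)$ has one sign and $w(t_1)=0$. Let $\A$ be the linearization of $N$ at $u$. Then $p=P(u)$ and $\p_tw=Lw+\A w+g$, where $g$ is at least quadratic in $w$. Hence
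\[
\|g\|_{m+1}\lec\|w\|_4\|w\|_{m+4}\lec\|w\|_m .
\]
If $p\ge0$, Lemma \ref{linear} with $q=m$ and Gronwall's inequality give $w=0$.

If $p\le0$, we use the Dirichlet quotient, as in \cite{BT}. Suppose that $w(t_3)=0$ and $w(t)\ne0$ on $(t_3,t_4]$. There put $\la:=\|w\|_{m+1}^2/\|w\|_m^2$. Lemma \ref{linear}, \eqref{Qcomp} and $\|w\|_{m+2}\ge\la\|w\|_m$ give
\[
\frac d{dt}\log Q_m(w)\le2|p|\la+C,\qquad\frac d{dt}\log Q_{m+1}(w)\ge\frac{2|p|\la^2}{\la+C}-C\ge2|p|\la-C' .
\]
So the logarithmic derivative of $Q_{m+1}(w)/Q_m(w)$ is bounded below, and this quotient is bounded on $(t_3,t_4]$. It is comparable to $\la$. Hence $\frac d{dt}\log Q_m(w)$ is bounded above, which contradicts $w(t_3)=0$.
\end{proof}

For Theorems \ref{thm3} and \ref{thm4}, let $\vp\in H^s$, $s\ge s_0$ and $P(\vp)>0$. Let $u$, $\s$ and $T_0$ be as in the introduction, and define $E_s(t)$ with this $\s$. The value $E_s(0)$ makes sense, because the weight $G^0$ involves only $\vp$. A superscript $\nu$ marks the corresponding objects for data $\vp^\nu$.

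\begin{lem}\label{start}
The energy $E_s$ is finite on $[0,T_0)$, and \eqref{step} and \eqref{steps} hold for $0\le t_1\le t<T_0$. If $T_0<\infty$ and $u$ is bounded in $H^{s_0}$ on $[0,T_0)$, then $\s(t)\to0$ as $t\to T_0$.
\end{lem}
\begin{proof}
For small $0<t_1<t$, apply \eqref{key} on $[t_1,t]$ to the nonnegative primitive $\s-\s(t_1)$. Since $u$ is continuous in $H^s$, the resulting energy at time $t$ is at most $E_{G^0,s}(u(t_1))+Ct$, with $C$ independent of $t_1$ and $t$. Letting $t_1\to0$, we get $E_s(t)\le E_s(0)+Ct$ by monotone convergence. With Proposition \ref{propag} this gives the first assertion. If the limit of $\s$ at $T_0$ were positive, we would have $T_0=T^*$, against the statement on the lifespan in Theorem \ref{thm2}.
\end{proof}

\begin{lem}\label{stab}
Let $s\ge s_0+1$, $\vp^\nu\to\vp$ in $H^s$ and $0<t<T_0$. Then
\begin{equation}\label{good}
T_0^\nu>t\text{ for large }\nu,\qquad u^\nu\to u\text{ in }C([0,t];H^s),\qquad\limsup_\nu E_s^\nu(t)<\infty,
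\end{equation}
and $E_{s_0}^\nu(t)\to E_{s_0}(t)$.
\end{lem}
\begin{proof}
We first show that \eqref{good} implies the last assertion. We have $\s^\nu(t)\to\s(t)>0$. By Lemma \ref{indep}, $u^\nu(t)$ is bounded in every $H^q$, so it converges in $C^\infty(\T)$. Hence each term of the series $E_{s_0}^\nu(t)$ converges. The tails are uniformly small, because $lG^\s_l=2\s G^\s_{l-1}$ gives
\begin{align*}
\sum_{n,j}(mn+j)G^\s_{mn+j}\|f_n\|_{s_0+j}^2&\le2\s\big(\|f\|_{\s,s_0+1}^2+\|Lf+N(f)\|_{\s,s_0+1-m}^2\big)\\
&\le\Psi(\s+\|f\|_{\s,s_0+1}).
\end{align*}

For small $t$, \eqref{good} follows from Proposition \ref{tsu} and Lemma \ref{start}. Fix $T<T_0$ and $A>\sup_{[0,T]}(E_{s_0}+\s)$. It suffices to show that if \eqref{good} holds at $t_1>0$, then it holds at every $t_2\in(t_1,T]$ with $t_2\le t_1+\tau(A)$.

By the first step, $(E_{s_0}^\nu+\s^\nu)(t_1)\le A$ for large $\nu$. By Lemma \ref{start}, the $E_s^\nu$ are uniformly bounded on $[t_1,t_2]\cap[0,T_0^\nu)$, and $\s^\nu$ tends to $0$ at $T_0^\nu$ if $T_0^\nu\le t_2$. Put $\kappa:=\min_{[t_1,t_2]}\s>0$. For large $\nu$ there is therefore a largest $t^\nu\in[t_1,t_2]$ such that $t^\nu<T_0^\nu$ and $\s^\nu\ge\kappa/2$ on $[t_1,t^\nu]$.

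On $[t_1,t^\nu]$ the norms $\|u^\nu(t)\|_{\kappa/2,s}$ are uniformly bounded, and so is each derivative of $u^\nu$. Any limit of a subsequence is a Gevrey solution which equals $u$ at $t_1$, hence equals $u$ by Proposition \ref{exist}. By equicontinuity, $\sup_{[t_1,t^\nu]}\|u^\nu-u\|_s\to0$. Thus $\s^\nu(t^\nu)>\kappa/2$ for large $\nu$, which forces $t^\nu=t_2$. This proves \eqref{good} at $t_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The continuous dependence is contained in Lemma \ref{stab}. Suppose that regular solutions $u^\nu$ with non-smooth data converge to $u$ in $C([0,T];H^4)$. For large $\nu$ we have $P(u^\nu(0))>0$ and $\rho(u^\nu(0))=0$. So $\s^\nu(T)\ge0$ by \eqref{law}, and $\s(T)\ge0$ in the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
(regularity) By Lemma \ref{start}, $\s(T_0)=0$. By Proposition \ref{tsu} and reflection, $u\in C([0,T_0];H^{s_0})$. The function $u(T_0-t,-x)$ is a regular solution of the reflected equation, and its primitive is $\s(T_0-t)$. So its initial value is returning, and the roles of $\vp$ and $S\vp$ are symmetric. Applying \eqref{law} from both ends gives $\rho(S\vp)=\rho(\vp)$.

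Applying Lemma \ref{start} from both ends, we see that $\|u(t)\|_{\s(t),s_0}$ is bounded near $0$ and near $T_0$. By Proposition \ref{propag}, $E_{s_0}$ is bounded on $(0,T_0)$. If $\vp\in H^s$, then \eqref{key}, Gronwall's inequality and induction on the exponent show that $E_s$ is bounded on $(0,T_0)$. Hence $S\vp\in H^s$. The converse follows by symmetry. If $\vp\notin C^\infty$, then $\rho(\vp)=\rho(S\vp)=0$, and Theorem \ref{thm1} excludes an extension at either end.

(stability) Let $\vp$ be returning and $\vp^\nu\to\vp$ in $H^s$. Fix $A>\sup_{[0,T_0)}(E_{s_0}+\s)$ and $t_1\in(0,T_0)$ with $T_0-t_1<\tau(A)/2$. By Lemmas \ref{start} and \ref{stab}, the $u^\nu$ are uniformly bounded in $H^s$ on $[t_1,t_1+\tau(A)]\cap[0,T_0^\nu)$. By \eqref{e1} they are uniformly Lipschitz in $H^4$ there. They also converge to $u$ at each time $t<T_0$. So there are $c,\de_0>0$ such that, for large $\nu$,
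\[
P(u^\nu(t))\le-c\qquad\text{if }|t-T_0|\le\de_0\text{ and }t<T_0^\nu .
\]
For small $\de>0$ we have $\s^\nu(T_0-\de)\to\s(T_0-\de)=O(\de)$. Hence $T_0-\de<T_0^\nu\le T_0+C\de$ for large $\nu$. Thus $T_0^\nu\to T_0$, $\vp^\nu$ is returning for large $\nu$, and $S\vp^\nu\to S\vp$ in $H^4$. Since $S\vp^\nu$ is bounded in $H^s$, it converges in $H^{s-1}$.

(existence) By Lemma \ref{start} there is $\tau>0$ such that, uniformly for $\vp$ near $\psi$ with $P(\vp)>0$, the solution is bounded in $H^{s_0}$ on $[0,\min\{\tau,T_0\})$. It is therefore uniformly Lipschitz in $H^{m+4}$, and $\dot P$ is Lipschitz on bounded subsets of that space. So on this interval
\[
\s(0)=0,\qquad\s'(0)=P(\vp),\qquad\s''(t)=\dot P(\vp)+O(t).
\]
As $\vp\to\psi$, we have $P(\vp)\to0$ and $\dot P(\vp)\to\dot P(\psi)<0$. Since $\s>0$ on $(0,T_0)$, it follows that $T_0=O(P(\vp))$. Then $\s(T_0)=0$ by Lemma \ref{start}, and $\s''=\dot P(\psi)+o(1)$ on $[0,T_0)$. This gives the formula for $T_0$, the single change of sign, and $P(S\vp)<0$.
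\end{proof}

\begin{rem}\label{long}
In \eqref{ex1} take $\vp=\de\psi+\de^2\kappa$, where $\kappa>0$ and $\psi\in H^{s_0}$ is nonzero with mean zero. By \eqref{key} and Lemma \ref{start}, $E_{s_0}=O(\de^2)$ on $[0,T]\cap[0,T_0)$ for each fixed $T$, as $\de\to0$. There $\frac d{dt}\|\p_xu\|_0^2=O(\de^3)$, and so $\s''=-\de^2\|\p_x\psi\|_0^2+O(\de^3)$. As above, $\vp$ is returning and $T_0\to2\kappa/\|\p_x\psi\|_0^2$. Asymptotically the solution spends half of this arbitrarily long time in the region $P<0$.
\end{rem}

We finish with the criterion on manifolds. Here we can afford to lose radius, which shortens the argument.

\begin{proof}[Proof of Theorem \ref{thm5}]
Put $\Lambda:=(1-L^2)^{1/(2m)}$, an elliptic pseudodifferential operator of order one which commutes with $L$. In this proof $\|f\|_q:=\|\Lambda^qf\|_{L^2}$ for real $q$. Put $\al:=m/r>1$ and $h:=r/2$, and fix $s>m+\dim M$. For $y\ge0$ and a jet $v$ put
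\[
\theta_n:=\frac{y^n}{(n!)^\al},\qquad\tn v_q^2:=\sum_n\theta_n^2\|v_n\|_q^2 .
\]
We have $\theta_n=\binom nk^{-\al}\theta_k\theta_{n-k}$ and $\sup_n\sum_k\binom nk^{2-2\al}<\infty$. As in Lemma \ref{product}, it follows that
\begin{equation}\label{tame}
\tn{vw}_q\lec\tn v_q\tn w_{s-r}+\tn v_{s-r}\tn w_q\qquad(q\ge0),
\end{equation}
uniformly in $y$. In particular $\tn{N(v)}_{s-h}\le\Psi(\tn v_s)(1+\tn v_{s+h})$. Both estimates remain true if all sums are restricted to $n\le k$.

(sufficiency) Lemma \ref{borel} gives $g\in C^\infty([0,\infty);H^{s+m})$ with jet $(\vp_n)$ at $t=0$, such that $\tn g_{s+m}+\tn{\p_tg}_s$ is bounded for $y$ at most some $y_0>0$. Let $\Pi$ be the spectral projection onto $\{\Lambda\le K\}$. Solve the ordinary differential equation
\[
\p_tw=Lw+F,\qquad F:=\Pi\big(N(g+w)+Lg-\p_tg\big),\qquad w(0)=0
\]
in the range of $\Pi$. By induction, the jet of $w$ at $t=0$ vanishes. Take $y=y_0e^{-\la t}$ for $0\le t\le1/\la$, and put $D:=\sum_nn\theta_n^2\|w_n\|_s^2$.

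As long as $\tn w_s\le1$, we have $\tn F_{s-h}\lec1+\tn w_{s+h}\le C_K$. Split $w_n$ according to whether $\Lambda^r\le\kappa(n+1)$ or not, where $\kappa\ge2$. On the second part use $Lw_n=w_{n+1}-F_n$. This gives
\[
\|w_n\|_{s+h}\lec(\kappa(n+1))^{1/2}\|w_n\|_s+(n+1)^{1/2-\al}\|w_{n+1}\|_s+\kappa^{1-\al}\|F_n\|_{s-h}.
\]
Multiply by $\theta_n=y^{-1}(n+1)^\al\theta_{n+1}$ and take the $\ell^2$ norm. For a large fixed $\kappa$ we can absorb the last term, and we obtain $\tn w_{s+h}^2\lec1+D$. Since $L$ is skew-adjoint,
\[
\tn{w(t)}_s^2+2\la\int_0^tD\,dt'\le2\int_0^t\tn w_{s+h}\tn F_{s-h}\,dt'\le C\int_0^t(1+D)\,dt',
\]
with $C$ independent of $K$ and $\la$. The first inequality shows that $\int D\,dt'$ is finite. With $\la=C$ we get $\tn{w(t)}_s^2\le Ct$.

The sums restricted to $n\le k$ satisfy $\frac d{dt}\tn w_s^2\le C_K\Psi(\tn w_s)$ uniformly in $k$. So the continuity argument of Proposition \ref{exist} applies, and $\tn w_s\le1$ on $[0,1/(2C)]$ for all $K$. Letting $K\to\infty$ along a subsequence, we obtain a solution $g+w$ of \eqref{eM} which is smooth in $t$ with values in $H^{s-1}$. It is smooth in $x$ because $L$ is elliptic and $r<m$. Negative times are treated in the same way.

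(necessity) After reversing time, we have a smooth solution on $[-T,0]$ with $u(0)=\vp$, and the integral in \eqref{aver} is negative. We average along the flow, as in \cite{Sj}. On $\{|\ell|=1\}$ put
\[
b:=-\frac1{T_1}\int_0^{T_1}(T_1-t)\,\re a_\vp\circ\Phi^t\,dt .
\]
With $H_\ell$ the Hamilton vector field, $\re a_\vp-H_\ell b=T_1^{-1}\int_0^{T_1}\re a_\vp\circ\Phi^t\,dt<0$. Extend $b$ as a homogeneous function of degree $r-m+1\le0$, and let $B$ be a self-adjoint pseudodifferential operator with principal symbol $b$. Then $e^{\pm B}$ is bounded on every Sobolev space. By Taylor's formula, $e^BLe^{-B}=L+[B,L]$ up to an operator of order $r-1$, and $[B,L]$ has principal symbol $-H_\ell b$. Conjugation by $e^B\Lambda^s$ changes the linearization $N'(u)$ only by an operator of order $r-1$. So, after decreasing $T$, G\aa rding's inequality shows that smooth solutions of $\p_tv=(L+N'(u))v+F$ on $[-T,0]$ satisfy
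\begin{equation}\label{garding}
\frac d{dt}\|e^B\Lambda^sv\|_0^2\le-c\|v\|_{s+h}^2+C\|v\|_s^2+C\|F\|_{s-h}^2 .
\end{equation}
None of the constants below changes when $T$ is decreased further.

Restrict all sums to $n\le k$, and let $\tilde u$ be the jet $(0,u_1,u_2,\dots)$. For $n\ge1$ we have $\p_tu_n=(L+N'(u))u_n+F_n$. Here the jet $F$ is a polynomial in the derivatives of $\tilde u$ and its conjugate, with smooth coefficients and no terms of degree less than two. By \eqref{tame}, $\tn F_{s-h}\lec\tn{\tilde u}_s\tn{\tilde u}_{s+h}$ as long as $\tn{\tilde u}_s\le1$.

Take $y=(\la(t+T))^\al$ with $0<\la\le1$, and put $\mu_n:=n/(\la(t+T))$. Then $\frac d{dt}\theta_n=\al\la\mu_n\theta_n$ and $\mu_n^\al\theta_n=\theta_{n-1}$. Splitting at $\Lambda^r=\mu_n$ gives $\mu_n\|u_n\|_s^2\le\|u_n\|_{s+h}^2+\mu_n^{2\al}\|u_n\|_{s+h-m}^2$. Hence
\[
\sum_{n\ge1}\mu_n\theta_n^2\|u_n\|_s^2\le\tn{\tilde u}_{s+h}^2+\tn{Lu+N(u)}_{s+h-m}^2\lec1+\tn{\tilde u}_{s+h}^2 .
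\]
The energy $\E:=\sum_{n=1}^k\theta_n^2\|e^B\Lambda^su_n\|_0^2$ is comparable to $\tn{\tilde u}_s^2$ and vanishes at $t=-T$. By \eqref{garding}, as long as it is small,
\[
\frac{d\E}{dt}\le(C\la+C\E-c)\tn{\tilde u}_{s+h}^2+C .
\]
For small $\la$ and $T$ we conclude that $\E(0)\le CT$ for all $k$. Thus $\|\vp_n\|_s\lec(\la T)^{-\al n}(n!)^\al$. Since $s$ can be taken arbitrarily large, this is \eqref{GM}.
\end{proof}

\end{document}
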